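# Optimal Qubit Compression of Features for Quantum Machine Learning using Random Access Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Random Access Coding (QRAC) lets a quantum classifier load many features into few qubits. Guddanti et al. used a cascaded QRAC to place seven Ethereum phishing features on two qubits, and left its theory and its extension to higher dimensions open. This article determines how well any encoding can perform such compression. For $n$ binary features and $m$ qubits, with $d=2^m$ and $1\le n<d^2$, the optimal worst-case recovery bias equals, up to universal constants,
$$\min\left\{1,\ \sqrt{\frac{d^2-n+d}{d^2}\cdot\frac{\ln(2+d/n)}{n}}\right\}.$$
For $dm^4\ll n\ll d^2$ it is $(2+o(1))/\sqrt n$. A closed-form encoding with Pauli readout reaches bias $1/\sqrt n$ for up to $d(d+1)/2$ features, a factor $\sqrt{d-1}$ above the previous general construction. For seven features on two qubits, a one-CNOT encoding recovers any chosen feature with probability at least $0.7236$. A variant represents every linear decision rule exactly, which the cascaded scheme cannot do. All results are analytical, and no experiments are reported.

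## 1 Introduction

A Variational Quantum Classifier (VQC) or a Quantum Support Vector Machine (QSVM) can use only the information that its encoding makes accessible to measurement. Small processors favour encodings with many features per qubit. Compression, however, weakens the signal carried by each feature and raises the number of shots needed to read it.

Guddanti et al. (2026) studied this trade-off for phishing detection. Their cascaded QRAC puts four binarized features on one qubit and three on another, and it performed about as well as a three-qubit encoding on their data. It has no recovery guarantee, and extending it qubit by qubit to $n$ features would take about $n/4$ qubits.

In this work, we give encodings with guarantees and prove matching limits for all encodings and measurements. The figure of merit is the bias $2p-1$, where $p$ is the worst-case probability of recovering a chosen feature. The bias also governs the margin available to linear decision rules. We contribute

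- pure two-qubit encodings of seven and eight features, with $p\approx0.7236$ and $p\approx0.7071$ (Theorem 1),
- closed-form encodings of $n$ features into $\lceil\frac12\log_2(2n)\rceil$ qubits with bias $1/\sqrt n$, and a second family for still higher compression (Theorem 2),
- an upper bound near the capacity $n=4^m-1$, valid for arbitrary measurements (Theorem 3),
- the optimal bias for every $n$ and $m$ up to universal constants (Theorem 4), and its exact leading constant for $2^mm^4\ll n\ll4^m$ (Theorem 5),
- margin and shot guarantees for quantum classifiers (Corollary 2).

## 2 Related work

QRAC feature maps were introduced for classification by Yano et al. (2020), and Herman et al. (2022) studied their expressivity. Both build on single-qubit codes, which save a constant factor in qubits.

The codes themselves go back to Ambainis et al. (2002). Positive bias is impossible for $n\ge d^2$ (Hayashi et al. 2006) and possible for all smaller $n$ (Iwama et al. 2007). The general construction has bias $1/\sqrt{(d-1)n}$ (Iwama et al. 2007; Liabøtrø 2017). Kondo et al. (2026) list it as the general lower bound and obtain $1/\sqrt n$ for $n=d-1$.

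Liabøtrø (2017) conjectured that bias $1/((1+\sqrt3)^m-1)$ is attainable at $n=d^2-1$. Zamora (2026) refuted this for Pauli measurements when $m\ge7$, and showed that their optimal bias at this $n$ has order $d^{-3/2}$. Theorem 3 removes the Pauli restriction and also covers $n<d^2-1$.

Known upper bounds on the bias include $\sqrt{2m\ln2/n}$ (Nayak 1999) and $\sqrt{d/(2n)}$ (Mančinska and Storgaard 2022). Hopkins et al. (2021) linked QRACs to matrix discrepancy. Through that link, the Matrix Spencer theorem (Akbas and Sra 2026; Kathuria 2026) gives $O(\sqrt{\ln(2+d/n)/n})$.

Classical codes exist only for $n<d$. They were analysed by Hopkins et al. (2021) and by Liu (2026), who found the classical leading constant when $m/\log_2n\to\alpha>1$. The part of Theorem 4 with $n<d$ therefore combines known ideas. Our contribution is the purely quantum range $d\le n<d^2$, where the upper and lower bounds above differ by a factor of order $\sqrt d$.

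For two qubits, Liabøtrø (2017) found pure-state codes numerically, with $p=0.68412$ for seven bits and $p=0.65249$ for eight. Theorem 1 exceeds both. Imamichi and Raymond (2018) reported further numerical codes that allow mixed states. We have not checked their values, so we do not claim a record among all two-qubit codes.

## 3 QML algorithms: Background

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\tau=d^{-1}\operatorname{tr}$. The letters $c,C,C_0$ denote positive universal constants.

### 3.1 Quantum Random Access Coding (QRAC)

An $(n,m)$-QRAC consists of $m$-qubit states $\rho_x$, for $x\in\{\pm1\}^n$, and Hermitian matrices $A_1,\dots,A_n$ with $\|A_i\|\le1$. Feature $i$ is read with the measurement $\{(I\pm A_i)/2\}$. There is no shared randomness. The bias is
$$\min_{x,i}\ x_i\operatorname{tr}(\rho_xA_i),$$
and $\beta(n,d)$ denotes its maximum over all codes. Put $A(a)=\sum_ia_iA_i$. We use the following standard duality.

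**Lemma 1.** For fixed $A_1,\dots,A_n$ and $\beta>0$, the following are equivalent.

(a) Some states $\rho_x$ achieve bias at least $\beta$.

(b) $\lambda_{\max}(A(a))\ge\beta\|a\|_1$ for every $a\in\mathbb R^n$.

(c) For every $z\in[-1,1]^n$, some state $\rho$ has $\operatorname{tr}(\rho A_i)=\beta z_i$ for all $i$.

*Proof.* Given (a), evaluate $A(a)$ in the state $\rho_x$ with $x_ia_i=|a_i|$ to obtain (b). The expectation vectors $(\operatorname{tr}\rho A_i)_i$ form a compact convex set with support function $\lambda_{\max}(A(a))$. The cube $[-\beta,\beta]^n$ has support function $\beta\|a\|_1$, so (b) gives (c). Clearly (c) gives (a). ∎

By (b), the $A_i$ of a code with positive bias are linearly independent over $\mathbb R$. Being Hermitian, they are also independent over $\mathbb C$.

#### 3.1.1 New entangled two-qubit encoding

Features $1,\dots,7$ are read with
$$IX,\quad IY,\quad IZ,\quad ZX,\quad ZY,\quad XI,\quad YI,$$
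and an optional eighth feature is read with $ZZ$. Set $x_8=0$ when there are seven features. Define
$$\mathbf u=(x_1,x_2,x_3),\quad \mathbf v=(x_4,x_5,x_8),\quad \mathbf w_\pm=\mathbf u\pm\mathbf v,\quad \ell=|\mathbf w_+|+|\mathbf w_-|.$$
Let $|\chi_\pm\rangle$ be qubit states with Bloch vectors $\mathbf w_\pm/|\mathbf w_\pm|$, with phases chosen so that $\langle\chi_+|\chi_-\rangle\ge0$. The encoding is
$$|\psi_x\rangle=\sqrt{\frac{|\mathbf w_+|}{\ell}}\,|0\rangle|\chi_+\rangle+\frac{x_6+\mathrm ix_7}{\sqrt2}\sqrt{\frac{|\mathbf w_-|}{\ell}}\,|1\rangle|\chi_-\rangle.\tag{1}$$
With eight features it can happen that $\mathbf v=\pm\mathbf u$. We then use the product state with Bloch vectors $(x_6,x_7,\pm\sqrt3)/\sqrt5$ and $\mathbf u/\sqrt3$. By the Schmidt decomposition, every two-qubit pure state can be prepared with one CNOT and single-qubit gates.

#### 3.1.2 New quadratic encodings

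For distinct non-identity Pauli strings $P_1,\dots,P_n$, put
$$H_x=n^{-1/2}\sum_ix_iP_i .$$
Then $\tau(H_x)=0$, $\tau(H_x^2)=1$ and $\tau(H_xP_i)=x_i/\sqrt n$. The earlier general code is linear in $H_x$:
$$\rho_x=\frac1d\Big(I+\frac{H_x}{\sqrt{d-1}}\Big).\tag{2}$$
It is a state because the two trace conditions force $\|H_x\|\le\sqrt{d-1}$. We instead obtain positivity from a quadratic term that the readout does not see.

*First family.* Choose the $P_i$ among the strings satisfying $Y_1P^{\mathsf T}Y_1=-P$, where $Y_1$ is $Y$ on the first qubit. Set
$$\rho_x=\frac{(I+H_x)^2}{2d}.\tag{3}$$
For $m=1$ this gives the usual (2,1)- and (3,1)-QRACs.

*Second family.* Fix $s=2^j$ with $1\le j\le m$. Choose the $P_i$ among the strings with an $X$ or $Y$ on at least one of the first $j$ qubits. Let
$$\mathcal D(M)=\frac1s\sum_QQMQ,$$
where $Q$ ranges over $\{I,Z\}^{\otimes j}\otimes I$. Set
$$\rho_x=\frac1{2d}\Big(I+\mathcal D(H_x^2)+\frac{2H_x}{\sqrt{s-1}}\Big).\tag{4}$$

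Mixed states need no extra qubits. In each shot one prepares an eigenvector, sampled with probability equal to its eigenvalue.

### 3.2 VQC and QSVM

A VQC with parity readout predicts
$$\operatorname{sign}\big(\operatorname{tr}(O\rho_x)-b\big),\tag{5}$$
where $O$ is the parity observable conjugated by the ansatz. A QSVM with kernel $\operatorname{tr}(\rho_x\rho_y)$ has the same form, with $O$ a linear combination of encoded states. Every function $x\mapsto\operatorname{tr}(O\rho_x)$ belongs to the function space of this kernel, because $O$ may be projected onto the span of the $\rho_y$. We therefore study all classifiers of the form (5).

## 4 Feature model

In the Ethereum application, the inputs are three degree statistics, three strength statistics and a neighbour count, each thresholded at its median. Our guarantees cover every sign pattern, so they require no assumption about the transaction data. An eighth input can carry the prediction of a classical model, as in a stacked ensemble. By Lemma 1(c), mixed states also encode real features in $[-1,1]$ with the same signal strength, without thresholding.

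## 5 Methodology

### 5.1 Results used from the literature

**(T1) Matrix Spencer** (Kathuria 2026; square case by Akbas and Sra 2026). For real symmetric $d\times d$ matrices with $\|A_i\|\le1$, some $x\in\{\pm1\}^n$ satisfies
$$\|A(x)\|\le C\sqrt{n\ln(2+d/n)}.$$
The Hermitian case follows by identifying $\mathbb C^d$ with $\mathbb R^{2d}$. This recent preprint result is used only for one upper bound in Theorem 4.

**(T2) Nets for half-spaces** (Haussler and Welzl 1987). Given a finitely supported probability measure on $\mathbb R^n$ and $0<\epsilon\le1/2$, some set of at most $Cn\epsilon^{-1}\ln(1/\epsilon)$ support points meets every half-space of measure at least $\epsilon$.

**(T3) Matrix concentration** (Brailovskaya and van Handel 2024). Let $\Xi=\sum_j\Xi_j$ be a sum of independent centred Hermitian $d\times d$ matrices with $\|\Xi_j\|\le R$. Put $\sigma^2=\|\mathbb E\Xi^2\|$ and $v^2=\sup_{\|M\|_F\le1}\mathbb E|\operatorname{tr}\Xi M|^2$. With $m=\log_2d$,
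$$\mathbb E\|\Xi\|\le2\sigma+C\big(v^{1/2}\sigma^{1/2}m^{3/4}+R^{1/3}\sigma^{2/3}m^{2/3}+Rm\big).$$

**(T4) Haar concentration** (Meckes 2019, Chapter 5). Let $f$ be a function of independent Haar unitaries $W_i\in U(d)$ that is $L$-Lipschitz for the metric $(\sum_i\|W_i-W_i'\|_F^2)^{1/2}$. Then
$$\Pr(|f-\mathbb Ef|\ge t)\le2e^{-cdt^2/L^2}.$$

**(T5) Asymptotic freeness** (Voiculescu 1991). Let $A_i=W_i(Z\otimes I)W_i^\dagger$ with $W_i$ as in (T4). For any fixed nonempty word in which neighbouring indices differ, $\mathbb E\tau(A_{i_1}\cdots A_{i_q})\to0$ as $d\to\infty$.

### 5.2 Framework for the bound near capacity

We use a Gaussian walk confined to moving subspaces, a device familiar from discrepancy theory (Lovett and Meka 2015).

A *standard Gaussian* on a complex subspace $\mathcal L\subseteq\mathbb C^{d\times r}$ is $\Gamma=\sum_lg_lE_l$. Here $(E_l)$ is an orthonormal basis of $\mathcal L$, and the $g_l$ are independent circular complex Gaussians with $\mathbb E|g_l|^2=1$. Completing the basis to one of $\mathbb C^{d\times r}$ shows that
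$$\mathbb E\Gamma\Gamma^\dagger\preceq rI_d,\qquad\mathbb E\Gamma^\dagger\Gamma\preceq dI_r,\qquad\mathbb E\|\Gamma\|_F^2=\dim\mathcal L.\tag{6}$$

Let $\mathcal F$ be a nonempty compact set of states, and define
$$\Phi(U)=\max_{\omega\in\mathcal F}\operatorname{tr}(U^\dagger\omega U).$$
Start at $U_0=0$ and set $U_{t+1}=U_t+\Gamma_t$. Given the past, $\Gamma_t$ is a standard Gaussian on a subspace $\mathcal L_t$ whose elements $\Delta$ satisfy
$$\operatorname{tr}(U_t^\dagger\omega\Delta)=0\quad\text{for all }\omega\in\mathcal F.\tag{7}$$

**Lemma 2.** For fixed $d$ and $r$, there are random variables $e_T\ge0$ with $\mathbb Ee_T=O(\sqrt T)$ such that
$$\Phi(U_T)\le rT+e_T.$$
Suppose also that, at every step, $\dim\mathcal L_t\ge N$ and $U_t^\dagger\Delta=0$ for all $\Delta\in\mathcal L_t$. Then
$$\|U_T\|^2\le dT+e_T,\qquad\|U_T\|_F^2\ge NT-e_T.$$

*Proof.* Write $\mathbb E_t$ for expectation given the past, and put
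$$M_T=\sum_{t<T}(\Gamma_t\Gamma_t^\dagger-\mathbb E_t\Gamma_t\Gamma_t^\dagger),\qquad M'_T=\sum_{t<T}(\Gamma_t^\dagger\Gamma_t-\mathbb E_t\Gamma_t^\dagger\Gamma_t).$$
These are martingales whose increments have uniformly bounded second moments. Hence $e_T=\|M_T\|_F+\sqrt r\|M'_T\|_F$ has expectation $O(\sqrt T)$.

Condition (7) removes all cross terms. For every $\omega\in\mathcal F$, (6) then gives
$$\operatorname{tr}(U_T^\dagger\omega U_T)=\sum_{t<T}\operatorname{tr}(\omega\Gamma_t\Gamma_t^\dagger)\le rT+\|M_T\|_F.$$
Under the additional assumptions, $U_T^\dagger U_T=\sum_{t<T}\Gamma_t^\dagger\Gamma_t$. The other two bounds follow from (6) in the same way. ∎

The next lemma is a form of the complex uniform convexity of $\ell_1$ (Davis et al. 1984). We include a proof to fix the constant.

**Lemma 3.** Let $a\in\mathbb C^n$. Let each coordinate $g_i$ of a random vector $g$ be a centred circular complex Gaussian with standard deviation $q_i\ge0$. The coordinates may be dependent. Then
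$$\mathbb E\|a+g\|_1^2\ge\|a\|_1^2+\frac\pi8\Big(\sum_iq_i\Big)^2.$$

*Proof.* Let $\zeta$ be uniform on the unit circle and let $0\le t\le1$. Parseval's identity for $(1+t\zeta)^{1/2}=1+t\zeta/2+\cdots$ gives
$$\mathbb E|1+t\zeta|\ge1+t^2/4\ge\sqrt{1+t^2/2}.$$
Thus $\mathbb E|y+\zeta z|\ge\sqrt{|y|^2+|z|^2/2}$ when $|z|\le|y|$. When $|z|>|y|$, exchanging $y$ and $z$ gives a stronger bound.

The phase of $g_i$ is uniform and independent of its modulus, and $\mathbb E|g_i|=\sqrt\pi q_i/2$. Jensen's inequality yields
$$\mathbb E|a_i+g_i|\ge\sqrt{|a_i|^2+\pi q_i^2/8}.$$
Sum over $i$, apply the triangle inequality in $\mathbb R^2$, and use $\mathbb E\|a+g\|_1^2\ge(\mathbb E\|a+g\|_1)^2$. ∎

## 6 Results and Analysis

### 6.1 Two-qubit results

**Theorem 1.** The encoding of Section 3.1.1 has bias $1/\sqrt5$ for seven features and $\sqrt2-1$ for eight. If seven features are encoded with the eight-feature code using $x_8=-x_1x_3x_4$, then
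$$\langle\psi_x|A_i|\psi_x\rangle=\kappa_ix_i\qquad(1\le i\le7),$$
with constants $\kappa_i\ge\sqrt2-1$ that do not depend on $x$.

*Proof.* Write $\vec\sigma=(X,Y,Z)$. In the state (1),
$$\langle I\otimes\vec\sigma\rangle=\frac{\mathbf w_++\mathbf w_-}{\ell}=\frac{2\mathbf u}{\ell},\qquad\langle Z\otimes\vec\sigma\rangle=\frac{\mathbf w_+-\mathbf w_-}{\ell}=\frac{2\mathbf v}{\ell}.$$
We also have $X+\mathrm iY=2|0\rangle\langle1|$ and
$$\langle\chi_+|\chi_-\rangle^2=\frac12\Big(1+\frac{\mathbf w_+\cdot\mathbf w_-}{|\mathbf w_+||\mathbf w_-|}\Big).$$
Therefore $\langle XI\rangle=\kappa x_6$ and $\langle YI\rangle=\kappa x_7$, where
$$\kappa=\ell^{-1}\sqrt{|\mathbf w_+||\mathbf w_-|+\mathbf w_+\cdot\mathbf w_-}.$$
Table 1 lists all cases in which (1) is used.

*Table 1. Exact feature biases in the state (1).*

| Features | $\mathbf u\cdot\mathbf v$ | Lengths of $\mathbf w_\pm$ | $\mathbf w_+\cdot\mathbf w_-$ | $2/\ell$ | $\kappa$ |
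|---|---|---|---|---|---|
| 7 | $0$ | $\sqrt5,\ \sqrt5$ | $1$ | $1/\sqrt5$ | $\sqrt{3/10}$ |
| 7 | $\pm2$ | $3,\ 1$ | $1$ | $1/2$ | $1/2$ |
| 8 | $\pm1$ | $2\sqrt2,\ 2$ | $0$ | $\sqrt2-1$ | $2^{1/4}(\sqrt2-1)$ |

The remaining case is $\mathbf v=\pm\mathbf u$. There the product state gives bias $1/\sqrt3$ on the first three features and $1/\sqrt5$ on the others. Both exceed $\sqrt2-1$.

Finally, $x_8=-x_1x_3x_4$ forces $\mathbf u\cdot\mathbf v=x_2x_5=\pm1$. Only the last row of the table then occurs, which proves the final claim. ∎

### 6.2 Quadratic encoding results

**Theorem 2.** With $A_i=P_i$, the following hold.

(a) For $n\le d(d+1)/2$, (3) defines states with $\operatorname{tr}(\rho_xP_i)=x_i/\sqrt n$.

(b) For $n\le d^2(1-1/s)$, (4) defines states with $\operatorname{tr}(\rho_xP_i)=x_i/\sqrt{(s-1)n}$.

*Proof.* (a) The one-qubit map $M\mapsto YM^{\mathsf T}Y$ fixes $I$ and negates $X,Y,Z$. Put $h=d/2$. The other $m-1$ qubits carry $h(h+1)/2$ symmetric and $h(h-1)/2$ antisymmetric Pauli strings. The number of admissible strings is therefore
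$$\frac{3h(h+1)}2+\frac{h(h-1)}2=\frac{d(d+1)}2.$$

The map $M\mapsto Y_1M^{\mathsf T}Y_1$ preserves traces, reverses products, and negates both $H_x$ and $P_i$. Hence
$$\operatorname{tr}(H_x^2P_i)=-\operatorname{tr}(P_iH_x^2)=0.$$
The matrix (3) is positive semidefinite. Expanding the square gives trace $1$ and the stated expectations.

(b) Exactly $2^j4^{m-j}=d^2/s$ strings are excluded. Each admissible string anticommutes with half of the $Q$, so $\mathcal D(P_i)=0$. Since $Q=I$ occurs in the sum, we have the pinching inequality $s\mathcal D(G)-G\succeq0$ for every $G\succeq0$.

Take $t=\sqrt{s-1}$ and $G=(t^{-1}I-H_x)^2$. Then
$$0\preceq(tI+H_x)^2+s\mathcal D(G)-G=s\Big(I+\mathcal D(H_x^2)+\frac2tH_x\Big).$$
Thus (4) is positive semidefinite, and its trace is $1$. The expectations follow from $\operatorname{tr}(\mathcal D(H_x^2)P_i)=\operatorname{tr}(H_x^2\mathcal D(P_i))=0$. ∎

For example, three qubits hold 36 features at bias $1/6$. The code (2) gives $1/(6\sqrt7)$.

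### 6.3 Upper bound near capacity

From now on, let $k=d^2-n$.

**Theorem 3.** Let $k\ge1$, and let $r$ be a positive integer such that $N=r(d-r)-k>2k$. Then
$$\beta(n,d)\le\frac{\sqrt{2\pi}\,r\sqrt N}{d(N-2k)}.\tag{8}$$
In particular, if $k+d\le d^2/32$, then
$$\beta(n,d)\le\frac{15\sqrt{k+d}}{d^2}.\tag{9}$$

*Proof.* Fix a code with bias $\beta>0$. Let $\mathcal F$ be the set of states $\omega$ with $\operatorname{tr}(\omega A_i)=0$ for all $i$. It is nonempty by Lemma 1(c). Since the $A_i$ are independent, $\mathcal F$ lies in a real linear space of dimension $k$. Condition (7) therefore imposes at most $k$ complex linear constraints.

We will construct a walk along which $\Phi$ grows slowly while a coefficient norm grows quickly. A large bias is incompatible with such a walk.

*Step 1: a fixed matrix $V$.* Run the walk with $\mathcal L_t$ defined by (7) and $U_t^\dagger\Delta=0$. Its dimension is at least $rd-k-r^2=N$. For each $T$, choose an outcome with $e_T\le\mathbb Ee_T$. By Lemma 2, the resulting matrices $U_T/\sqrt T$ are bounded and have a limit point $V\in\mathbb C^{d\times r}$ with
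$$\Phi(V)\le r,\qquad\|V\|^2\le d,\qquad\|V\|_F^2\ge N.\tag{10}$$

Define
$$\mathcal L=\{U\in\mathbb C^{d\times r}:UV^\dagger\in\operatorname{span}_{\mathbb C}(A_1,\dots,A_n)\}.$$
This subspace has codimension at most $k$. On it, the identity $UV^\dagger=\sum_ia_i(U)A_i$ defines a complex linear map $U\mapsto a(U)\in\mathbb C^n$.

*Step 2: the bias bounds the coefficients.* Fix $U\in\mathcal L$ and $x\in\{\pm1\}^n$. Lemma 1(c) gives states $\rho_\pm$ with $\operatorname{tr}(\rho_\pm A_i)=\pm\beta x_i$. Their average $\omega$ belongs to $\mathcal F$. Two applications of Cauchy–Schwarz give
$$\begin{aligned}\beta\Big|\sum_ia_i(U)x_i\Big|&=\tfrac12\big|\operatorname{tr}(V^\dagger\rho_+U)-\operatorname{tr}(V^\dagger\rho_-U)\big|\\&\le\tfrac12\sum_\pm\sqrt{\operatorname{tr}(U^\dagger\rho_\pm U)\operatorname{tr}(V^\dagger\rho_\pm V)}\\&\le\sqrt{\operatorname{tr}(U^\dagger\omega U)\operatorname{tr}(V^\dagger\omega V)}\ \le\ \sqrt{r\Phi(U)}.\end{aligned}$$
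For any complex vector $a$, averaging over an angle $\vartheta$ shows that
$$\max_x\Big|\sum_ia_ix_i\Big|=\max_\vartheta\sum_i|\operatorname{Re}(e^{\mathrm i\vartheta}a_i)|\ge\frac2\pi\|a\|_1.$$
Consequently,
$$\beta^2\|a(U)\|_1^2\le\frac{\pi^2}{4}\,r\,\Phi(U)\qquad(U\in\mathcal L).\tag{11}$$

*Step 3: Gaussian steps have large coefficients.* Let $\mathcal L'\subseteq\mathcal L$ have codimension at most $2k$ in $\mathbb C^{d\times r}$. Let $\Gamma$ be a standard Gaussian on $\mathcal L'$, and put $q_i=(\mathbb E|a_i(\Gamma)|^2)^{1/2}$.

Summing $\|EV^\dagger\|_F^2$ over an orthonormal basis of the whole space gives $d\|V\|_F^2$. Each omitted basis element contributes at most $\|V\|^2\le d$. Therefore
$$\mathbb E\|\Gamma V^\dagger\|_F^2\ge d(\|V\|_F^2-2k).$$
On the other hand,
$$\|\Gamma V^\dagger\|_F^2=\sum_ia_i(\Gamma)\operatorname{tr}(\Gamma^\dagger A_iV),\qquad\mathbb E|\operatorname{tr}(\Gamma^\dagger A_iV)|^2\le\|A_iV\|_F^2\le\|V\|_F^2.$$
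Cauchy–Schwarz gives $\mathbb E\|\Gamma V^\dagger\|_F^2\le\|V\|_F\sum_iq_i$. The function $y\mapsto(y-2k)/\sqrt y$ is increasing, so (10) yields
$$\sum_iq_i\ge S:=\frac{d(N-2k)}{\sqrt N}>0.\tag{12}$$

*Step 4: comparison of growth rates.* Run a second walk, with $\mathcal L_t$ consisting of all $\Delta\in\mathcal L$ that satisfy (7). This walk stays in $\mathcal L$, and (12) applies at every step. Applying Lemma 3 conditionally at each step gives
$$\mathbb E\|a(U_T)\|_1^2\ge\frac\pi8S^2T.$$
By (11) and Lemma 2,
$$\beta^2\,\frac\pi8S^2T\le\frac{\pi^2}{4}\,r\big(rT+O(\sqrt T)\big).$$
Letting $T\to\infty$ gives $\beta\le\sqrt{2\pi}\,r/S$, which is (8).

For (9), take $r=\lceil8k/d\rceil$. Then $8k\le rd\le8(k+d)\le d^2/4$. It follows that $N\ge5rd/8$ and $N-2k\ge3N/5$. Substituting into (8),
$$\beta\le\frac53\sqrt{\frac{16\pi}5}\,\frac{\sqrt{rd}}{d^2}\le\frac{15\sqrt{k+d}}{d^2}.\qquad∎$$

**Corollary 1.** For every $m\ge27$, no choice of states and measurements attains the bias that Liabøtrø conjectured for $(4^m-1,m)$-QRACs.

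*Proof.* Taking $k=r=1$ in (8) gives, for these $m$,
$$\beta(d^2-1,d)\le\frac{\sqrt{2\pi(d-2)}}{d(d-4)}<2.51\,(2\sqrt2)^{-m}.$$
Since $\big(2\sqrt2/(1+\sqrt3)\big)^{27}>2.54$, this is smaller than $(1+\sqrt3)^{-m}$. ∎

### 6.4 Optimal bias for all feature counts

**Theorem 4.** For all $m\ge1$ and $1\le n<d^2$,
$$c\,\Psi\le\beta(n,d)\le C\,\Psi,\qquad\Psi=\min\left\{1,\sqrt{\frac{k+d}{d^2}\cdot\frac{\ln(2+d/n)}n}\right\}.$$

*Proof. Upper bound.* Always $\beta(n,d)\le1$. If $k+d\le d^2/32$, use (9) and $n\le d^2$. Otherwise $(k+d)/d^2>1/32$. Substituting the signs from (T1) into Lemma 1(b) then gives the required bound $\beta(n,d)\le C\sqrt{\ln(2+d/n)/n}$.

*Lower bound for $n>d^2/2$.* If $k\ge d$, let $s$ be the least power of two that is at least $d^2/k$. Then $2\le s\le d$, $s<2d^2/k$ and $n\le d^2(1-1/s)$. Theorem 2(b) gives bias at least $\sqrt{k/2}/d^2$.

If $k<d$, the code (2) gives bias at least $\sqrt d/d^2$. In both cases,
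$$\beta(n,d)\ge\frac{\sqrt{k+d}}{2d^2}\ge\frac{\Psi}{2\sqrt{2\ln3}}.$$

*Lower bound for $n\le d^2/2$.* Theorem 2(a) gives $1/\sqrt n$. To obtain the logarithm when $d$ is much larger than $n$, we use a classical code.

Fix an integer $1\le g\le n$, and split the coordinates into $g$ groups of size at most $2n/g$. Let $y$ be uniform on $\{\pm1\}^n$, and fix $a\in\mathbb R^n$. For each group $G$, the sum $\sum_{i\in G}a_iy_i$ is symmetric and has fourth moment at most $3\|a_G\|_2^4$. By the Paley–Zygmund inequality, it is at least $\|a_G\|_2/\sqrt2$ with probability at least $1/24$.

The groups are independent. So with probability at least $24^{-g}$,
$$a\cdot y\ge\frac1{\sqrt2}\sum_G\|a_G\|_2\ge\frac12\sqrt{\frac gn}\,\|a\|_1.$$
By (T2), a single list of at most $nC_0^g$ sign vectors contains such a $y$ for every $a$, where we may take $C_0\ge2$.

If $d\ge nC_0^g$, pad the list to length $d$ by repetition. Let $A_i$ be the diagonal matrix of its $i$th coordinates. Lemma 1 gives $\beta(n,d)\ge\frac12\sqrt{g/n}$.

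When $d\ge C_0n$, take $g=\min\{n,\lfloor\log_{C_0}(d/n)\rfloor\}$. When $d<C_0n$, use the bound $1/\sqrt n$. Since $(k+d)/d^2\le3/2$, both cases give $\beta(n,d)\ge c\Psi$. ∎

In particular, the closed-form codes (2)–(4) together are optimal up to a constant throughout $d\le n<d^2$.

### 6.5 Exact leading constant

**Theorem 5.**

(a) If $\epsilon=(dm^4/n)^{1/7}\le1/2$, then $\beta(n,d)\le(2+C\epsilon)/\sqrt n$.

(b) For every $\theta\in(0,2)$ there are $n_\theta$ and $c_\theta>0$ such that $\beta(n,d)\ge\theta/\sqrt n$ whenever $n_\theta\le n\le c_\theta d^2$.

Hence, if $n/(dm^4)\to\infty$ and $n/d^2\to0$,
$$\beta(n,d)=\frac{2+o(1)}{\sqrt n}.$$
This covers every scaling $m/\log_2n\to\alpha\in(1/2,1)$.

*Proof of (a).* We discard the large directions of the Gram matrix, following Bansal et al. (2023).

Fix a code with bias $\beta>0$. The real positive semidefinite matrix $K_{ij}=\operatorname{tr}(A_iA_j)$ has trace at most $nd$. Its spectral projection $\Pi$ onto eigenvalues at most $d/\epsilon$ therefore has rank at least $(1-\epsilon)n$.

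For uniform $y\in\{\pm1\}^n$, put
$$\Xi=A(\Pi y)=\sum_jy_jB_j,\qquad B_j=\sum_i\Pi_{ij}A_i.$$
Since $\Pi$ is an orthogonal projection,
$$\sum_jB_j^2+\sum_j(A_j-B_j)^2=\sum_jA_j^2\preceq nI.$$
Thus $\sigma\le\sqrt n$ in (T3). The Gram matrix of the $B_j$ is $\Pi K\Pi$. Both $v$ and $\max_j\|B_j\|_F$ are therefore at most
$$\sqrt{d/\epsilon}=\epsilon^3m^{-2}\sqrt n.$$
Now (T3) gives $\mathbb E\|\Xi\|\le(2+3C\epsilon)\sqrt n$.

By Lemma 1(b),
$$\mathbb E\|\Xi\|\ge\beta\,\mathbb E\|\Pi y\|_1\ge\beta\,\mathbb E(y\cdot\Pi y)\ge\beta(1-\epsilon)n.$$
Combining the two bounds and enlarging $C$ proves (a).

*Proof of (b).* We use random measurements and the usual concentration and net argument. Take $A_i$ as in (T5). They are independent, $A_i^2=I$, and $-A_i$ has the same law as $A_i$. We will choose $c_\theta\le1$, so a large $n_\theta$ makes both $n$ and $d$ large.

*Step 1: equal coefficients.* Put $H=n^{-1/2}\sum_iA_i$ and expand $\mathbb E\tau(H^q)$ for fixed $q$.

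- A word in which some index occurs only once contributes zero.
- The other words with fewer than $q/2$ distinct indices contribute $O_q(n^{-1/2})$ in total.
- The remaining words are pairings. A noncrossing pairing reduces to $I$. A crossing pairing reduces to a nonempty word covered by (T5), so its expected normalized trace tends to zero.

As $n,d\to\infty$, the mean spectral distribution of $H$ thus converges in moments to the semicircle law on $[-2,2]$. Hence there is $\eta_0>0$, depending only on $\theta$, such that
$$\mathbb E\tau\big[(H-\theta I)_+\big]\ge\eta_0$$
for all large $n$ and $d$. Here $M_+$ is the positive part of $M$.

*Step 2: arbitrary coefficients.* For $\|a\|_2=1$, define
$$\mu(a)=\frac{\|a\|_1}{\sqrt n},\qquad f(a)=\tau\big[(A(a)-\theta\mu(a)I)_+\big].$$
For a fixed number $u$, the function $b\mapsto\mathbb E\tau[(A(b)-uI)_+]$ is convex. It is also invariant under permutations and sign changes of the coordinates. Averaging $(|a_i|)_i$ over permutations gives
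$$\mathbb Ef(a)\ge\mu(a)\,\mathbb E\tau\big[(H-\theta I)_+\big]\ge\mu(a)\eta_0.$$

We need a second bound when $\mu(a)$ is small. The mean spectral distribution of $A(a)$ is symmetric, with second moment $1$ and fourth moment at most $3$. Hölder's inequality gives $\mathbb E\tau|A(a)|\ge1/\sqrt3$, and so
$$\mathbb Ef(a)\ge\frac1{2\sqrt3}-2\mu(a).$$
Using the first bound when $\mu(a)\ge1/10$ and the second otherwise, we obtain
$$\mathbb Ef(a)\ge\eta:=\min\{\eta_0/10,\ 0.08\}\qquad\text{for every unit vector }a.$$

*Step 3: all coefficients simultaneously.* Define the seminorm $h(a)=\sqrt{\tau(A(a)^2)}$. For unit $a$ we have $\mathbb Eh(a)\le1$.

Changing the unitaries from $W_i$ to $W_i'$ changes $A(a)$ by at most $2(\sum_i\|W_i-W_i'\|_F^2)^{1/2}$ in Frobenius norm. The Hoffman–Wielandt inequality gives
$$|\tau(M_+)-\tau(M'_+)|\le d^{-1/2}\|M-M'\|_F.$$
Both $f(a)$ and $h(a)$ are therefore $2/\sqrt d$-Lipschitz functions of the unitaries.

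Take a $\delta$-net of the unit sphere with $\delta=\eta/24$ and at most $(3/\delta)^n$ points. By (T4), each point violates $f\ge\eta/2$ or $h\le2$ with probability at most $4e^{-c\eta^2d^2/16}$. If $n\le c_\theta d^2$ with $c_\theta$ small enough, a union bound gives unitaries for which no net point violates either inequality. Fix these unitaries.

Since $h$ is a seminorm, its maximum on the sphere is at most $2/(1-\delta)\le4$. For unit vectors $a,b$,
$$|f(a)-f(b)|\le h(a-b)+2|\mu(a)-\mu(b)|\le6\|a-b\|_2.$$
Thus $f\ge\eta/4>0$ on the whole sphere. This means that $\lambda_{\max}(A(a))>\theta\|a\|_1/\sqrt n$ for every nonzero $a$. Lemma 1 completes the proof. ∎

Table 2 compares these results with the work discussed in Section 2.

*Table 2. Worst-case bias, with $d=2^m$ and $k=d^2-n$.*

| Setting | Earlier work | This work |
|---|---|---|
| Explicit codes with bias $1/\sqrt n$ | $n=d-1$ | every $n\le d(d+1)/2$ |
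| $dm^4\ll n\ll d^2$ | between $1/\sqrt{(d-1)n}$ and $O(1/\sqrt n)$ | $(2+o(1))/\sqrt n$ |
| $d^2/2<n<d^2$ | between $\Omega(d^{-3/2})$ and $O(1/d)$ | $\Theta(\sqrt{k+d}/d^2)$ |
| $n=d^2-1$ | $\Theta(d^{-3/2})$ for Pauli readout | $\Theta(d^{-3/2})$ for arbitrary readout |

### 6.6 Classifier results

**Corollary 2.**

(a) Suppose $\operatorname{tr}(\rho_xA_i)=\kappa_ix_i$ with constants $\kappa_i\ge\beta>0$. Then every linear rule $\operatorname{sign}(w\cdot x-w_0)$ with $w\ne0$ has the form (5) with $\|O\|\le1$. On an input with $|w\cdot x-w_0|\ge\gamma\|w\|_1$, its label is obtained with error probability at most $\delta$ from
$$\big\lceil2\beta^{-2}\gamma^{-2}\ln(1/\delta)\big\rceil$$
shots.

(b) Conversely, suppose an encoding represents each single-feature rule with margin $\mu>0$. That is,
$$x_i\big(\operatorname{tr}(O_i\rho_x)-b_i\big)\ge\mu\quad\text{for all }x,i,\qquad\|O_i\|\le1.$$
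Then $\mu\le2\beta(n,d)$.

(c) For the cascaded two-qubit encoding of Guddanti et al., at least one single-feature rule cannot be represented on $\{\pm1\}^7$ by any classifier of the form (5).

*Proof.* (a) Take
$$O=\frac{\beta}{\|w\|_1}\sum_i\frac{w_i}{\kappa_i}A_i,\qquad b=\frac{\beta w_0}{\|w\|_1}.$$
Then $\|O\|\le1$ and $\operatorname{tr}(O\rho_x)-b=\beta(w\cdot x-w_0)/\|w\|_1$. By Hoeffding's inequality, the mean of $M$ measurements of $O$ falls on the wrong side of $b$ with probability at most $e^{-M\beta^2\gamma^2/2}$.

(b) Both labels occur, so $|b_i|\le1$. The observables $(O_i-b_iI)/2$ therefore form a QRAC with bias at least $\mu/2$.

(c) The cascaded state is a product of a qubit depending on four features and a qubit depending on the other three. Fix those three features. Any classifier (5) then reduces to a classifier on the first qubit.

Suppose all four single-feature rules on that qubit were represented. The input set is finite, so small shifts of the thresholds would give a positive margin. After rescaling, (b) would give $\beta(4,2)>0$. This contradicts the nonexistence of a (4,1)-QRAC (Hayashi et al. 2006). ∎

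For seven features on two qubits, part (a) applies with $\beta=\sqrt2-1$ to the pure states in the last statement of Theorem 1. With mixed states it applies with $\beta=1/\sqrt5$, by Lemma 1(c). One CNOT thus removes the obstruction in part (c) without adding a qubit.

For general $n$, the encoding (3) represents every linear rule on $\lceil\frac12\log_2(2n)\rceil$ qubits. Its shot bound is smaller than that of (2) by a factor $d-1$.

## 7 Conclusion

This study determined the optimal worst-case bias of QRAC feature compression up to universal constants, for every number of features and qubits. For $2^mm^4\ll n\ll4^m$, the optimal success probability is $\frac12+(1+o(1))/\sqrt n$. Closed-form encodings with Pauli readout achieve the optimal order throughout the purely quantum range. In the seven-feature phishing setting, an entangled two-qubit encoding preserves every linear rule, whereas the cascaded encoding does not.

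These guarantees concern representation, margins and shots on ideal devices. They do not establish a higher F1 score on the Ethereum data, where some feature patterns may be rare or absent. They also imply no speed-up over classical computation, and they do not bound the circuit depth of the larger encodings.

Open problems include the exact optimum for seven features on two qubits, an explicit code attaining the constant $2$, and the leading constant when $n$ is proportional to $d$ or to $d^2$. The encoding (1) also remains to be tested on transaction data and on hardware.
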